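\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{On the Internal Consistency Strength of the Failure of SCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
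Call $\kappa$ totally measurable if its Mitchell order is at least $\kappa^{++}$. By work of Gitik, Mitchell and Woodin, the failure of the singular cardinal hypothesis (SCH) is equiconsistent with the existence of such a cardinal. S.-D. Friedman asked what is needed in order to have an \emph{inner} model in which SCH fails at a proper class of cardinals. We show that a proper class of totally measurable cardinals is enough, which is optimal. The same hypothesis gives an inner model in which GCH fails at a proper class of measurable cardinals. A single totally measurable cardinal gives inner models with a failure of each kind.
\end{abstract}

\maketitle

\section{Introduction}

A statement is \emph{internally consistent} if it holds in an inner model, and a cardinal $\kappa$ is \emph{totally measurable} if its Mitchell order is at least $\kappa^{++}$. In his paper on internal consistency, S.-D. Friedman \cite{Fr} obtained this theorem:

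\begin{thm}\label{thm:friedman}
Suppose that some inner model has a measurable limit of totally measurable cardinals which is countable in $V$. Then there is an inner model in which GCH fails at a proper class of singular strong limit cardinals.
\end{thm}

\begin{rem}
To obtain this failure of GCH in a forcing extension, a proper class of totally measurable cardinals suffices. This follows from work of Gitik \cite{G89}, which builds on an argument of Woodin. The hypothesis of Theorem \ref{thm:friedman} is stronger, since it provides a sharp for a model with such a class.
\end{rem}

Friedman calls the failure of GCH at a proper class of singular strong limit cardinals \emph{Global Gitik}, and asks for its internal consistency strength. In particular, he raises the possibility that no sharp is needed. Internal and ordinary consistency strength differ in general. For example, ``there is a measurable cardinal and CH fails'' can be forced from one measurable cardinal, but holds in no inner model of $L[\mu]$ (see \cite{AGH}).

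Even for a single failure, the earlier constructions of inner models that we know of use more than the optimal hypothesis. Apter, Gitman and Hamkins \cite{AGH} start from a supercompact cardinal and get an inner model in which GCH fails at a supercompact cardinal. Merimovich \cite[Section 5]{Mer} finds in $V$ a generic for extender based Prikry forcing over an iterated ultrapower, under an assumption stronger than the one needed to define the forcing (see also \cite{Hay}).

We use Boolean ultrapowers, as in \cite{AGH,HS}. The task is then to violate GCH by a forcing whose Boolean completion carries a $\kappa$-complete ultrafilter. The first step is taken in Section \ref{sec:tall}:

\begin{thm}\label{thm:tall}
Assume GCH, and let $\cU$ be a coherent sequence with $o^{\cU}(\kappa)=\kappa^{++}$. Then there is a complete Boolean algebra which carries a $\kappa$-complete ultrafilter and forces the following: $2^\kappa=\kappa^+$, and there is an elementary $j:V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$ and $j(\kappa)>\kappa^{++}$.
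\end{thm}

That such an embedding can be forced is due to Gitik \cite{G89}, who turns a Mitchell increasing sequence into a Rudin--Keisler increasing one. We follow this plan with different iterands, which allow a short and complete proof.

Section \ref{sec:one} treats Woodin's forcing (see \cite{Cum}). Its last step, $\Add(\kappa,\kappa^{++})$, has too many antichains for the usual diagonalization. We handle it by a technique of Ben Shalom \cite{BS}, extended by Gitik and Keshet \cite{GKe}, which rearranges a narrow Cohen generic over an ultrapower into a wide one. The result is:

\begin{thm}\label{thm:one}
Suppose that there is a totally measurable cardinal. Then there is an inner model with a measurable cardinal $\chi$ such that $2^\chi=\chi^{++}$. There is also an inner model with a strong limit cardinal $\chi$ of cofinality $\omega$ such that $2^\chi=\chi^{++}$.
\end{thm}

In Section \ref{sec:class} we combine a proper class of these models and answer Friedman's question:

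\begin{thm}\label{thm:class}
Suppose that some inner model has a proper class of totally measurable cardinals. Then:
\begin{enumerate}
\item There is an inner model in which $2^\chi=\chi^{++}$ for a proper class of strong limit cardinals $\chi$ of cofinality $\omega$.
\item There is an inner model in which $2^\chi=\chi^{++}$ for a proper class of measurable cardinals $\chi$.
\end{enumerate}
\end{thm}

\begin{rem}
The known lower bounds \cite{M84,G91,GM} show that both hypotheses are optimal. Suppose that there is no sharp for an inner model with a strong cardinal, and that GCH fails at a singular strong limit $\chi$. By \cite[Theorem 1]{GM}, in the core model $\chi$ is totally measurable or a limit of totally measurable cardinals. The case of a measurable $\chi$ reduces to this one by Prikry forcing. If the sharp does exist, then iterating it gives a model with a proper class of totally measurable cardinals. So each conclusion of Theorems \ref{thm:one} and \ref{thm:class} gives back an inner model of the corresponding hypothesis.
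\end{rem}

\section{Preliminaries}

We work in G\"odel--Bernays set theory with global choice. Inner models are understood to satisfy ZFC and to come with a global well-ordering, as the models $L[A]$ do.

We write $q\le p$ when $q$ is the stronger condition. An order is ${\le}\gamma$-closed if every decreasing sequence of length at most $\gamma$ has a lower bound, and ${<}\gamma$-closed is defined similarly. The conditions of $\Add(\kappa,X)$ are the partial functions from $X\times\kappa$ to $2$ of size less than $\kappa$. The lottery sum $\bigoplus_\gamma\PP^\gamma$ is the disjoint union of the $\PP^\gamma$, so a generic filter for it is a generic filter for one summand.

Basic facts on Easton iterations and on lifting embeddings can be found in \cite{Cum}. We often use the following two, where $M$ is an inner model with ${}^\kappa M\subseteq M$. If $H\in V$ is $M$-generic, then ${}^\kappa M[H]\subseteq M[H]$. If $G$ is $V$-generic for a $\kappa^+$-c.c.\ forcing which belongs to $M$, then ${}^\kappa M[G]\subseteq M[G]$ in $V[G]$.

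\subsection{Coherent Sequences}

A \emph{coherent sequence} $\cU$ assigns to each ordinal $\delta$ a sequence $\langle U(\delta,\beta)\mid\beta<o^{\cU}(\delta)\rangle$ of normal measures on $\delta$. It is required that if $j$ is the ultrapower map of $U(\delta,\beta)$, then $j(\cU)$ assigns to $\delta$ the sequence $\langle U(\delta,\alpha)\mid\alpha<\beta\rangle$.

\begin{fact}[Mitchell \cite{M74}; see {\cite[Chapter 19]{Jech}}]\label{fact:mitchell}
There is an inner model $L[\cU]$ of GCH in which $\cU$ is a coherent sequence, such that $o^{\cU}(\kappa)=(\kappa^{++})^{L[\cU]}$ whenever $\kappa$ is totally measurable in $V$.
\end{fact}

\subsection{Boolean Ultrapowers}

Let $\kappa$ be inaccessible.

\begin{defn}
A forcing $\PP$ is \emph{$\kappa$-realizable} if its Boolean completion $\BB(\PP)$ carries a $\kappa$-complete ultrafilter, that is, an ultrafilter closed under infima of fewer than $\kappa$ elements.
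\end{defn}

\begin{fact}[\cite{HS}; see also {\cite[Section 2]{AGH}}]\label{fact:boolean}
Let $\cF$ be a $\kappa$-complete ultrafilter on a complete Boolean algebra $\BB$. Then $V^{\BB}/\cF$ is isomorphic to an inner model $W$, and $W\models\varphi([\tau])$ iff $\|\varphi(\tau)\|\in\cF$. The map $e(x)=[\check x]$ is an elementary embedding of $V$ into an inner model $M$, and $W=M[G]$ for an $M$-generic $G\subseteq e(\BB)$. Every element of $M$ has the form $e(f)(s)$, where $f$ is a function on $\BB$ and $s\in e(\BB)$.
\end{fact}

If $|x|<\kappa$ and $\|\tau\in\check x\|\in\cF$, then $\|\tau=\check y\|\in\cF$ for some $y\in x$. Hence $e$ is the identity on $V_\kappa$, and $V_\kappa\subseteq M$. Also ${}^{<\kappa}W\subseteq W$, since for $\gamma<\kappa$ the canonical name for $\langle\tau_i\mid i<\gamma\rangle$ represents $\langle[\tau_i]\mid i<\gamma\rangle$.

\begin{lem}\label{lem:real}\
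\begin{enumerate}
\item If $\PP$ is $\kappa$-realizable and forces that $\dot\QQ$ is $\kappa$-realizable, then $\PP*\dot\QQ$ is $\kappa$-realizable.
\item Prikry forcing with a normal measure on $\kappa$ is $\kappa$-realizable.
\item If $j:V\to M$ has critical point $\kappa$ and $V$ contains an $M$-generic filter for $j(\PP)$, then $\PP$ is $\kappa$-realizable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The completion of $\PP*\dot\QQ$ consists of the $\PP$-names $\dot b$ for elements of $\BB(\dot\QQ)$, up to forced equality, and infima are computed in $V^{\PP}$. If $\cF$ and $\dot\cF'$ are the given ultrafilters, then $\{\dot b\mid\|\dot b\in\dot\cF'\|\in\cF\}$ is a $\kappa$-complete ultrafilter.

(2) Take the Boolean values which lie above a condition with empty stem. They form a $\kappa$-complete filter, and it is an ultrafilter by the Prikry property.

(3) Let $H\subseteq j(\BB(\PP))$ be $M$-generic, and take $\{b\mid j(b)\in H\}$. For $\gamma<\kappa$, the sequence $\langle j(b_i)\mid i<\gamma\rangle$ belongs to $M$ and has infimum $j(\bigwedge_{i<\gamma}b_i)$. So completeness follows from genericity.
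\end{proof}

\subsection{Iterations of Prikry Type Forcings}

A \emph{Prikry type forcing} is a set with two preorders ${\le^*}\subseteq{\le}$, such that for every condition $p$ and every statement of the forcing language of $\le$, some $q\le^*p$ decides the statement.

We use Gitik's Easton support iteration of such forcings. Supports are bounded below every inaccessible cardinal. We have $q\le p$ if the support of $q$ contains that of $p$, if $q\res\alpha\Vdash q(\alpha)\le p(\alpha)$ for all $\alpha$ in the support of $p$, and if $q\res\alpha\Vdash q(\alpha)\le^*p(\alpha)$ for all but finitely many of these $\alpha$. When there are no exceptions, $q\le^*p$.

\begin{fact}[Gitik; see {\cite[Section 6]{G10}} and {\cite[Section 2]{GKa}}]\label{fact:easton}
Let $\langle\PP_\alpha,\dot\QQ_\alpha\rangle$ be such an iteration, of Mahlo length $\kappa$. Suppose that $\dot\QQ_\alpha$ is trivial unless $\alpha$ is measurable, that its rank is below the next inaccessible above $\alpha$, and that its order $\le^*$ is forced to be ${<}\alpha$-closed. Then:
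\begin{enumerate}
\item $\PP_\kappa$ is a $\kappa$-c.c.\ Prikry type forcing, which may be regarded as a subset of $V_\kappa$.
\item If all stages up to and including $\gamma$ are trivial, then $\le^*$ is ${\le}\gamma$-closed.
\item For $\alpha<\kappa$, $\PP_\kappa$ factors as $\PP_\alpha*\dot\QQ_\alpha*\dot\RR$, where $\dot\RR$ is forced to be a Prikry type forcing whose order $\le^*$ is ${\le}\alpha$-closed.
\end{enumerate}
\end{fact}

The device of letting a lottery choose where an iteration begins is taken from \cite{AGH}.

\begin{lem}\label{lem:lottery}
Let $\kappa$ be measurable with $2^\kappa=\kappa^+$. For $\gamma<\kappa$, let $\PP^\gamma$ be a Prikry type forcing of size at most $\kappa$ whose order $\le^*$ is ${\le}\gamma$-closed. Then $\PP=\bigoplus_{\gamma<\kappa}\PP^\gamma$ is $\kappa$-realizable.
\end{lem}

\begin{proof}
Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and consider the summand of $j(\PP)$ with index $\kappa$. Its order $\le^*$ is ${\le}\kappa$-closed in $M$, and hence in $V$. Enumerate $\BB(\PP)$ as $\langle b_\xi\mid\xi<\kappa^+\rangle$. In this summand, choose a $\le^*$-decreasing sequence $\langle p_\xi\mid\xi<\kappa^+\rangle$ such that $p_\xi$ lies below $j(b_\xi)$ or below its complement. Then $\{b\mid\exists\xi\ p_\xi\le j(b)\}$ is an ultrafilter. It is $\kappa$-complete, because $\kappa^+$ is regular and $j$ preserves infima of fewer than $\kappa$ elements.
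\end{proof}

\section{A Tall Embedding}\label{sec:tall}

\subsection{Building Markov Systems}

\begin{defn}
Let $\delta$ be a regular uncountable cardinal and let $\beta$ be an ordinal. The set of \emph{nodes} is $\cN_\beta=\{*\}\cup(\beta\times\delta)$. We put $\lev(*)=-1$ and $\lev(\alpha,b)=\alpha$. A \emph{Markov system} $\cC$ on $\delta$ of length $\beta$ consists of nonprincipal $\delta$-complete ultrafilters $\mu_a^\zeta$ on $\delta$, for $a\in\cN_\beta$ and $\lev(a)<\zeta<\beta$, such that
\begin{equation}\label{eq:markov}
X\in\mu_a^\zeta\iff\{b<\delta\mid X\in\mu^\zeta_{(\alpha,b)}\}\in\mu_a^\alpha
\end{equation}
whenever $\lev(a)<\alpha<\zeta<\beta$.

For $A\subseteq\cN_\beta$ write $A(\zeta)=\{b\mid(\zeta,b)\in A\}$. The set $A$ is \emph{harmonic} if
\[
a\in A\iff A(\zeta)\in\mu_a^\zeta
\]
whenever $\lev(a)<\zeta<\beta$. The family of harmonic sets is denoted by $\mathbb H(\cC)$.
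\end{defn}

Similar arrays of ultrafilters are used to build long chains in the Rudin--Frol\'ik order; see Hart \cite{Hart}, who follows Butkovi\v cov\'a.

\begin{lem}\label{lem:complete}
$\mathbb H(\cC)$ is closed under complements and under intersections of fewer than $\delta$ sets. Ordered by inclusion, it is a complete Boolean algebra.
\end{lem}

\begin{proof}
The first claim holds because the $\mu_a^\zeta$ are $\delta$-complete ultrafilters. Call $O\subseteq\cN_\beta$ \emph{open} if $O(\zeta)\in\mu_a^\zeta$ whenever $a\in O$ and $\lev(a)<\zeta<\beta$. Harmonic sets are open, and unions of open sets are open. So it is enough to show that every open set has a least harmonic superset.

For an open $O$ let
\[
O'=O\cup\{a\mid O(\zeta)\in\mu_a^\zeta\text{ for some }\zeta>\lev(a)\}.
\]
Every harmonic superset of $O$ contains $O'$. To see that $O'$ is open, suppose that $O(\zeta)\in\mu_a^\zeta$ and $\lev(a)<\alpha<\beta$. We need $O'(\alpha)\in\mu_a^\alpha$, which is clear if $\alpha=\zeta$. If $\alpha<\zeta$, then by \eqref{eq:markov} we have $O(\zeta)\in\mu^\zeta_{(\alpha,b)}$ for $\mu_a^\alpha$-almost every $b$, and these $b$ belong to $O'(\alpha)$. If $\alpha>\zeta$, then $O(\alpha)\in\mu^\alpha_{(\zeta,b)}$ for every $b\in O(\zeta)$, so $O(\alpha)\in\mu_a^\alpha$ by \eqref{eq:markov}.

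Iterate the operation $O\mapsto O'$, taking unions at limits, until it reaches a fixed point. An open set with $O'=O$ is harmonic, so the fixed point is the required superset.
\end{proof}

\begin{defn}
$\QQ(\cC)$ is the set of pairs $(a,A)$ with $a\in A\in\mathbb H(\cC)$. Put $(a',A')\le(a,A)$ if $A'\subseteq A$, and $(a',A')\le^*(a,A)$ if in addition $a'=a$. The trivial condition is $(*,\cN_\beta)$.
\end{defn}

The Boolean completion of $\QQ(\cC)$ is $\mathbb H(\cC)$. Given $(a,A)$ and a statement $\varphi$, one of $(a,A\cap\|\varphi\|)$ and $(a,A\setminus\|\varphi\|)$ is a condition. So $\QQ(\cC)$ is of Prikry type, and by Lemma \ref{lem:complete} its order $\le^*$ is ${<}\delta$-closed. For the system of length $0$ it is the trivial forcing.

\begin{defn}
A \emph{marked system} is a Markov system together with harmonic sets $A_b^\alpha$, for $\alpha<\beta$ and $b<\delta$, such that:
\begin{enumerate}
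\item $(\alpha,b)\in A_b^\alpha$.
\item $A_b^\alpha\cap A_{b'}^\alpha=\emptyset$ for $b\ne b'$.
\item $A_b^\alpha(\zeta)\subseteq\delta\setminus(b+1)$ for $\alpha<\zeta<\beta$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\lambda=\kappa^{++}$. An elementary embedding $j:V\to M$ with critical point $\kappa$ is \emph{suitable} if ${}^\kappa M\subseteq M$, $j(\kappa)>\lambda$, and every element of $M$ has the form $j(F)(s,\lambda)$, where $F$ is a function on $\kappa\times\kappa$ and $s<\lambda$.
\end{defn}

\begin{lem}\label{lem:embedding}
If $2^\kappa=\kappa^+$ and $\kappa$ carries a marked system of length $\lambda=\kappa^{++}$, then there is a suitable embedding.
\end{lem}

\begin{proof}
For $\alpha<\beta<\lambda$ define $\pi_{\beta\alpha}:\kappa\to\kappa$ by $\pi_{\beta\alpha}(\nu)=b$ if $\nu\in A_b^\alpha(\beta)$, and $\pi_{\beta\alpha}(\nu)=0$ if there is no such $b$. Then $\pi_{\beta\alpha}(\nu)<\nu$ for $\nu>0$. Since $A_b^\alpha$ is harmonic and contains $(\alpha,b)$,
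\begin{equation}\label{eq:fiber}
\pi_{\beta\alpha}(\nu)=b\quad\text{for $\mu^\beta_{(\alpha,b)}$-almost every $\nu$.}
\end{equation}
By \eqref{eq:markov} for the node $*$, the map $\pi_{\beta\alpha}$ therefore projects $\mu_*^\beta$ to $\mu_*^\alpha$.

Let $\alpha<\beta<\zeta$. By \eqref{eq:fiber}, and \eqref{eq:markov} for the node $(\alpha,b)$, both $\pi_{\beta\alpha}\circ\pi_{\zeta\beta}$ and $\pi_{\zeta\alpha}$ take the value $b$ almost everywhere with respect to $\mu^\zeta_{(\alpha,b)}$. This holds for every $b$, so the two maps agree $\mu_*^\zeta$-almost everywhere. Thus the ultrapowers of $V$ by the $\mu_*^\alpha$, with the maps $[f]\mapsto[f\circ\pi_{\beta\alpha}]$, form a directed system.

Let $j_1:V\to M_1$ be its direct limit. Any $\kappa$ elements of $M_1$ come from a single ultrapower. So $M_1$ is well-founded and closed under $\kappa$-sequences, and $j_1$ has critical point $\kappa$. Let $s_\alpha$ be the image in $M_1$ of $[\mathrm{id}]_{\mu_*^\alpha}$. Every element of $M_1$ has the form $j_1(f)(s_\alpha)$. The $s_\alpha$ are strictly increasing and below $j_1(\kappa)$, so $j_1(\kappa)\ge\lambda$.

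We claim that $j_1(\kappa)=\lambda$. Suppose that $f,g:\kappa\to\kappa$ and $j_1(g)(s_\beta)<j_1(f)(s_\alpha)$, where $\alpha<\beta$. For $\mu_*^\alpha$-almost every $b$, the function $g$ is below $f(b)$ on a set in $\mu^\beta_{(\alpha,b)}$. Hence it has a constant value $f'(b)$ on such a set. It follows that $j_1(g)(s_\beta)=j_1(f')(s_\alpha)$. So every ordinal below $j_1(\kappa)$ has at most $2^\kappa=\kappa^+$ predecessors, which proves the claim.

Let $i:M_1\to M$ be the ultrapower of $M_1$ by one of its normal measures on $\lambda$, and put $j=i\circ j_1$. Then $j(\kappa)>\lambda$ and ${}^\kappa M\subseteq M$. Since $i$ fixes each $s_\alpha$, every element of $M$ has the form $i(j_1(f)(s_\alpha))(\lambda)=j(f)(s_\alpha)(\lambda)$.
\end{proof}

\subsection{Main Lemma}

\begin{lem}\label{lem:main-tall}
Assume GCH, let $\cU$ be a coherent sequence with $o^{\cU}(\kappa)=\kappa^{++}$, and let $\gamma<\kappa$. There is an iteration $\PP_\kappa$ as in Fact \ref{fact:easton}, trivial up to and including stage $\gamma$, which forces that $\kappa$ carries a marked system of length $\kappa^{++}$.
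\end{lem}

\begin{proof}
Discard the measures on cardinals $\le\gamma$, and write $o$ for $o^{\cU}$.

All choices below must be made in the same way in $V$ and in its ultrapowers. For each inaccessible $\nu<\kappa$, fix a well-ordering $\prec_\nu$ of $V_{\nu+1}$ of type $\nu^+$. If $\delta\le\kappa$ and $o(\delta)>0$, let $<_\delta$ be the well-ordering represented by $\langle\prec_\nu\mid\nu<\delta\rangle$ in the ultrapower by $U(\delta,0)$. It orders $V_{\delta+1}$ in type $\delta^+$. By coherence, $\langle<_\nu\mid\nu<\delta\rangle$ represents $<_\delta$ in the ultrapower by $U(\delta,\beta)$ whenever $0<\beta<o(\delta)$.

We define $\PP_\delta$ by recursion on $\delta\le\kappa$. If $o(\delta)=0$, then stage $\delta$ is trivial. If $o(\delta)>0$, then in the extension by $\PP_\delta$ we construct marked systems $\cC_\beta$ on $\delta$ of length $\beta$, for $\beta\le o(\delta)$. Each of them is the restriction of the later ones to $\cN_\beta$. For $\delta<\kappa$ we then force with $\QQ(\cC_{o(\delta)})$ at stage $\delta$. These iterands meet the requirements of Fact \ref{fact:easton}, and the construction at $\delta=\kappa$ proves the lemma.

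Suppose that $o(\delta)>0$ and that this has been done below $\delta$. Put $\PP=\PP_\delta$, and let $G\subseteq\PP$ be generic. We start from the system of length $0$ and take unions at limits. Given $\cC_\beta$ with $\beta<o(\delta)$, let $j_\beta:V\to M_\beta$ be the ultrapower by $U(\delta,\beta)$. In $M_\beta$, factor
\[
j_\beta(\PP)=\PP*\dot\QQ*\dot\RR,
\]
where $\dot\QQ$ is stage $\delta$. We describe the step from $\cC_\beta$ to $\cC_{\beta+1}$ under the following assumption, which is verified at the end:
\begin{equation}\label{eq:same}
\cC_\beta\in M_\beta[G]\quad\text{and}\quad\dot\QQ^G=\QQ(\cC_\beta)^{M_\beta[G]}.
\end{equation}
Boolean values will be computed in $M_\beta[G]$, in the algebra $\mathbb H=\mathbb H(\cC_\beta)^{M_\beta[G]}$. The members of $\mathbb H$ are harmonic in $V[G]$ as well.

\emph{The new ultrafilters.} Let $\langle\dot X_\xi\mid\xi<\delta^+\rangle$ list the nice $\PP$-names for subsets of $\delta$ in the order $<_\delta$. In $V$, choose $\PP*\dot\QQ$-names $\dot r_\xi\in j_\beta(V_\delta)$ for conditions in $\dot\RR$, for $\xi<\delta^+$, so that it is forced that $\dot r_\xi\le^*\dot r_\eta$ for $\eta<\xi$ and that $\dot r_\xi$ decides ``$\delta\in j_\beta(\dot X_\xi)$''. This is possible by Fact \ref{fact:easton}(3), since ${}^\delta M_\beta\subseteq M_\beta$. To be definite, let $\dot r_\xi=j_\beta(f)(\delta)$ for the $<_\delta$-least $f:\delta\to V_\delta$ that works. For $X=\dot X_\xi^G$ put
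\[
h(X)=\bigl\|\,\dot r_\xi\Vdash_{\dot\RR}\delta\in j_\beta(\dot X_\xi)\,\bigr\|\in\mathbb H.
\]

This value does not change if $\dot r_\xi$ is replaced by a later $\dot r_\eta$. So one $\dot r_\eta$ serves for any collection of fewer than $\delta$ names. Suppose that $p\in G$ forces that two names are equal, or are complementary, or that one is the intersection of fewer than $\delta$ given others. Then $j_\beta(p)=p$ forces the same about their images. Hence $h$ is well defined, and it preserves complements and intersections of fewer than $\delta$ sets. In the same way, $h(X)=\emptyset$ if $X$ is bounded in $\delta$. So for each $a\in\cN_\beta$,
\[
\mu_a^\beta=\{X\subseteq\delta\mid a\in h(X)\}
\]
is a nonprincipal $\delta$-complete ultrafilter in $V[G]$. Condition \eqref{eq:markov} for $\zeta=\beta$ says exactly that $h(X)$ is harmonic. We thus have a Markov system of length $\beta+1$.

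\emph{The new marking.} Put $A_b^\beta=\{(\beta,b)\}$. This set is harmonic because the new ultrafilters are nonprincipal.

Now let $\alpha<\beta$. The sets $A_b^\alpha$, $b<\delta$, form an antichain of $\mathbb H$ which belongs to $M_\beta[G]$. So there is a $\PP*\dot\QQ$-name $\tau\in j_\beta(V_\delta)$ for an ordinal such that $\|\tau=b\|=A_b^\alpha$ for all $b<\delta$. Take the $<_\delta$-least $t:\delta\to V_\delta$ such that each $t(\nu)$ is a $\PP_{\nu+1}$-name for an ordinal and $j_\beta(t)(\delta)$ is such a $\tau$. Put
\[
D_b=\{\nu<\delta\mid\nu>b\text{ and }t(\nu)^G=b\}.
\]
These sets are pairwise disjoint. If $\dot D_b$ is the natural name for $D_b$, then it is forced that $\delta\in j_\beta(\dot D_b)$ iff $\tau=b$. So $h(D_b)=A_b^\alpha$. In other words, $a\in A_b^\alpha$ iff $D_b\in\mu_a^\beta$. Therefore $A_b^\alpha\cup(\{\beta\}\times D_b)$ is harmonic in the longer system, and we take it as the new $A_b^\alpha$. This defines $\cC_{\beta+1}$.

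\emph{Verification of \eqref{eq:same}.} For $\beta=0$ both forcings are trivial. Let $\beta>0$, and suppose that all earlier steps have been carried out. By elementarity and coherence, $\dot\QQ^G=\QQ(\cC')^{M_\beta[G]}$, where $\cC'$ is the result of $\beta$ steps of the same construction in $M_\beta[G]$. The data used there are $\PP$, $G$, $<_\delta$ and $\langle U(\delta,\alpha)\mid\alpha<\beta\rangle$. Apart from these and $\cC_\alpha$, step $\alpha$ refers only to the embedding
\[
j_\alpha\res V_{\delta+1}:V_{\delta+1}\to j_\alpha(V_{\delta+1}).
\]
Since $M_\beta$ contains $V_{\delta+1}$ and $U(\delta,\alpha)$, it computes this embedding and its target correctly. By induction on $\alpha$ the two constructions agree, so $\cC'=\cC_\beta$.
\end{proof}

For each $\gamma<\kappa$ let $\PP^\gamma$ be the iteration of Lemma \ref{lem:main-tall}. By Lemma \ref{lem:lottery}, $\bigoplus_{\gamma<\kappa}\PP^\gamma$ is $\kappa$-realizable. Each summand is $\kappa$-c.c.\ and has size $\kappa$, so it preserves $2^\kappa=\kappa^+$ and all cardinals $\ge\kappa$. By Lemma \ref{lem:embedding}, it forces that there is a suitable embedding. This proves Theorem \ref{thm:tall}.

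\section{A Single Cardinal}\label{sec:one}

In the lemmas of this section we assume that $2^\kappa=\kappa^+$, that $\lambda=\kappa^{++}$, and that $j:V\to M$ is suitable.

\subsection{Building Generic Filters}

The next lemma, and its use in Lemma \ref{lem:generic}(2), are due to Ben Shalom \cite{BS} for embeddings whose target computes $\kappa^{++}$ correctly. We give a direct proof for suitable embeddings.

\begin{lem}\label{lem:injection}\
\begin{enumerate}
\item If $Y\in M$, $Y\subseteq j(\lambda)$ and $|Y|^M\le j(\kappa)$, then $Y\subseteq j(X)$ for some $X\in[\lambda]^{\le\kappa}$.
\item There is an injection $\psi:j(\lambda)\to j(\kappa)$ such that $\psi\res j(X)\in M$ for every $X\in[\lambda]^{\le\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $Y=j(F)(s,\lambda)$, where all values of $F$ lie in $[\lambda]^{\le\kappa}$, and let $X$ be the union of these values. The same argument shows that $j''\lambda$ is cofinal in $j(\lambda)$ and that $j''\kappa^+$ is cofinal in $j(\kappa^+)$.

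(2) Fix injections $t_\alpha:\alpha\to|\alpha|$ for $\alpha<\lambda$. Given $\eta<j(\lambda)$, let $\alpha<\lambda$ be least with $\eta<j(\alpha)$, and put $\eta'=j(t_\alpha)(\eta)<j(\kappa^+)$. Let $\xi<\kappa^+$ be least with $\eta'<j(\xi)$, and put $\eta''=j(t_\xi)(\eta')<j(\kappa)$. Let $\psi(\eta)$ be the G\"odel code of $\langle\alpha,\xi,\eta''\rangle$. Then $\psi$ is injective, and its values lie below $j(\kappa)$ because $\lambda<j(\kappa)$.

The ordinals $\eta$ which give a fixed pair $(\alpha,\xi)$ form the set
\[
Z_{\alpha,\xi}=\{\eta\in[\sup j''\alpha,j(\alpha))\mid j(t_\alpha)(\eta)\in[\sup j''\xi,j(\xi))\}.
\]
Both $Z_{\alpha,\xi}$ and $\psi\res Z_{\alpha,\xi}$ belong to $M$. As ${}^\kappa M\subseteq M$, it remains to show that $j(X)$ meets at most $\kappa$ of these sets.

Suppose that $j(X)$ meets $Z_{\alpha,\xi}$. Then $X\cap\alpha$ is not contained in any $\alpha'<\alpha$. So $\alpha$ is determined by an initial segment of $X$, which leaves at most $\kappa$ possibilities. For each such $\alpha$, the set $t_\alpha''(X\cap\alpha)$ is contained in some $\xi_\alpha<\kappa^+$, and then $\xi\le\xi_\alpha$. This leaves at most $\kappa$ possibilities for $\xi$.
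\end{proof}

\begin{lem}\label{lem:generic}
Let $V'$ be $V$ or a generic extension of $V$. Let $M'\subseteq V'$ be a generic extension of $M$ by a forcing which has a dense subset of size at most $j(\kappa)$ in $M$. Suppose that ${}^\kappa M'\subseteq M'$ in $V'$.
\begin{enumerate}
\item Suppose that in $M'$ the forcing $\RR$ is ${\le}\lambda$-closed and has size at most $j(\kappa)$. Then $V'$ contains an $M'$-generic $H\subseteq\RR$, and $M'[H]$ again satisfies the assumptions on $M'$.
\item Suppose that $j(\kappa)^{<j(\kappa)}=j(\kappa)$ in $M'$, and let $g:\lambda\times\kappa\to2$ be any function in $V'$. Then $V'$ contains a function $g^*$ which is $M'$-generic for $\Add(j(\kappa),j(\lambda))^{M'}$, such that $g^*(j(\alpha),\nu)=g(\alpha,\nu)$ for all $\alpha<\lambda$ and $\nu<\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\RR\subseteq j(\kappa)$. Every subset of $\RR$ in $M'$ has a name which is coded by a subset of $j(\kappa)$ in $M$. This code is $j(F)(s,\lambda)$ for some $s<\lambda$ and some $F:\kappa\times\kappa\to\mathcal P(\kappa)$ in $V$. There are $\kappa^+$ such functions $F$. For each of them, let $D_F$ be the intersection of those dense open subsets of $\RR$ which arise in this way from $F$ and some $s<\lambda$. Then $D_F\in M'$, and $D_F$ is dense by ${\le}\lambda$-closure.

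Since ${}^\kappa M'\subseteq M'$, we can build in $V'$ a decreasing sequence of length $\kappa^+$ which meets every $D_F$. It generates an $M'$-generic filter $H$. The two-step iteration leading from $M$ to $M'[H]$ has a dense subset of size at most $j(\kappa)$, and closure under $\kappa$-sequences persists because $H\in V'$.

(2) By (1), $V'$ contains a function $c$ which is $M'$-generic for $\Add(j(\kappa),j(\kappa))^{M'}$. With $\psi$ as in Lemma \ref{lem:injection}, put $g'(\eta,\nu)=c(\psi(\eta),\nu)$. Obtain $g^*$ from $g'$ by changing its values on $j''\lambda\times\kappa$ as prescribed.

Let $\mathcal A\in M'$ be a maximal antichain of $\Add(j(\kappa),j(\lambda))^{M'}$. It has size at most $j(\kappa)$ in $M'$. By the assumption on $M'$, the first coordinates which occur in its conditions are covered by a set of size at most $j(\kappa)$ in $M$. So they are covered by $j(X)$ for some $X\in([\lambda]^{\le\kappa})^V$. Thus $\mathcal A$ is a maximal antichain of $\Add(j(\kappa),j(X))^{M'}$.

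Since $\psi\res j(X)$ is an injection in $M$, the restriction of $g'$ to $j(X)\times j(\kappa)$ is $M'$-generic for this forcing. The restriction of $g^*$ differs from it on a subset of $j''X\times\kappa$. That subset has size at most $\kappa$, so it belongs to $M'$, and switching the values on it is an automorphism of the forcing in $M'$. Hence the restriction of $g^*$ is also generic, and it extends a member of $\mathcal A$.
\end{proof}

\subsection{Main Lemma}

The forcing below is Woodin's, preceded by his fast function forcing (see \cite{Cum,Ham}). The alteration of $g'$ in the last proof is also due to him.

\begin{lem}\label{lem:main-one}
There is a $\kappa$-realizable forcing which forces that $\kappa$ is measurable and $2^\kappa=\kappa^{++}$.
\end{lem}

\begin{proof}
For $\gamma<\kappa$, let $\FF^\gamma$ consist of the partial functions $p$ from $\kappa$ to $\kappa$ of size less than $\kappa$, such that every $\alpha\in\dom(p)$ is an inaccessible above $\gamma$ with $p''\alpha\subseteq\alpha$ and $|p\res\alpha|<\alpha$. The order is extension. This forcing is ${\le}\gamma$-closed and has size $\kappa$. Let $f$ denote its generic function.

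In $V[f]$, let $\bS$ be the ordinary Easton support iteration of length $\kappa$ which forces with $\Add(\alpha,f(\alpha))$ if $\alpha\in\dom(f)$ and $\alpha$ is regular at that stage, and is trivial elsewhere. It is also ${\le}\gamma$-closed. Put
\[
\PP^\gamma=\FF^\gamma*\dot\bS*\Add(\kappa,\lambda),\qquad\PP=\bigoplus_{\gamma<\kappa}\PP^\gamma.
\]

We first show that each $\PP^\gamma$ forces the required statement. Let $\FF'$ be the term with index $\lambda$ of $j(\langle\FF^\gamma\mid\gamma<\kappa\rangle)$. Below the condition $\{(\kappa,\lambda)\}$, the forcing $j(\FF^\gamma)$ is isomorphic to $\FF^\gamma\times\FF'$. Lemma \ref{lem:generic}(1) gives an $M$-generic $H_0\subseteq\FF'$ in $V$. As $f$ is generic over $M[H_0]$, the embedding lifts to
\[
j:V_1=V[f]\to M_1=M[H_0][f].
\]
Here $j(f)\res\kappa=f$, $j(f)(\kappa)=\lambda$, and $\dom(j(f))$ is disjoint from $(\kappa,\lambda]$. Since $|\FF^\gamma|=\kappa$, in $V_1$ we still have $2^\kappa=\kappa^+$, $\lambda=\kappa^{++}$ and ${}^\kappa M_1\subseteq M_1$. By evaluating names of the form $j(F)(s,\lambda)$, we see that the lifted embedding is suitable. So Lemma \ref{lem:generic} applies to it.

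In particular $\kappa$ is measurable in $V_1$. Hence $\bS$ is a $\kappa$-c.c.\ forcing of size $\kappa$, and it preserves $\kappa^{<\kappa}=\kappa$. Let $G*g$ be generic over $V_1$ for $\bS*\Add(\kappa,\lambda)$. This forcing is $\kappa^+$-c.c., and a count of nice names gives $2^\kappa=\lambda=\kappa^{++}$ in $V_1[G*g]$. By the closure of $M_1$ and the choice of $j(f)$,
\[
j(\bS)=\bS*\Add(\kappa,\lambda)*\dot\RR,
\]
where in $M_1[G*g]$ the forcing $\RR$ is ${\le}\lambda$-closed and has size $j(\kappa)$. Moreover, $M_1[G*g]$ is closed under $\kappa$-sequences in $V_1[G*g]$.

Lemma \ref{lem:generic}(1) gives a generic $H\subseteq\RR$ in $V_1[G*g]$, and $j$ lifts to $j:V_1[G]\to M_1[G*g*H]$. Apply Lemma \ref{lem:generic}(2) to this model and to $g$. Every condition $q\subseteq g$ has size less than $\kappa$, so $j(q)=j''q\subseteq g^*$. Thus $j$ lifts to $V_1[G*g]$ inside $V_1[G*g]$, and $\kappa$ is measurable there.

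It remains to see that $\PP$ is $\kappa$-realizable. Return to $j:V\to M$. The summand of $j(\PP)$ with index $\lambda$ has the form
\[
\FF'*\dot\bS'*\Add(j(\kappa),j(\lambda)).
\]
By elementarity, its first two steps are ${\le}\lambda$-closed, have size $j(\kappa)$, and preserve $j(\kappa)^{<j(\kappa)}=j(\kappa)$. With $V'=V$, apply Lemma \ref{lem:generic}(1) twice, and then Lemma \ref{lem:generic}(2) with an arbitrary $g$. This produces in $V$ an $M$-generic filter for $j(\PP)$, so Lemma \ref{lem:real}(3) applies.
\end{proof}

Assume now GCH and $o^{\cU}(\kappa)=\kappa^{++}$. Force first with the lottery sum of Section \ref{sec:tall}, then with the forcing of Lemma \ref{lem:main-one}, and then with Prikry forcing for a normal measure on $\kappa$. By Lemma \ref{lem:real}, this three-step iteration is $\kappa$-realizable. Fact \ref{fact:boolean} gives an elementary embedding and inner models
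\begin{equation}\label{eq:local}
e:V\to M\subseteq N\subseteq W=N[c].
\end{equation}
Here $N$ is a set generic extension of $M$ in which $\chi=e(\kappa)$ is measurable and $2^\chi=\chi^{++}$, and $c$ is a Prikry sequence over $N$ for a normal measure $U\in N$ on $\chi$. The models $N$ and $W$ have the same cardinals. In $W$, $\chi$ is a strong limit of cofinality $\omega$ and $2^\chi=\chi^{++}$. Together with Fact \ref{fact:mitchell}, this proves Theorem \ref{thm:one}.

\section{A Proper Class of Cardinals}\label{sec:class}

By Fact \ref{fact:mitchell}, to prove Theorem \ref{thm:class} we may assume that $V=L[\cU]$, that GCH holds, and that $\cU$ is coherent with $o^{\cU}(\kappa)=\kappa^{++}$ for a proper class of $\kappa$. Definitions and elementarity refer to the language with a predicate for $\cU$. All choices are made using the canonical well-ordering.

We will collect a class of witnesses to failures of GCH, in such a way that the whole class is definable in unboundedly many of the models $W$ of \eqref{eq:local}. The model constructed from this class is then contained in each of these $W$, so it cannot collapse their cardinals.

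\subsection{Building the Iteration}

\begin{defn}\label{def:block}
Given an ordinal $\sigma$, let $\kappa>\sigma$ be least with $o^{\cU}(\kappa)=\kappa^{++}$. The \emph{block above $\sigma$} consists of:
\begin{enumerate}
\item The completion $\BB$ of a three-step iteration for $\kappa$ as above, and a $\kappa$-complete ultrafilter on $\BB$.
\item The resulting objects $e,M,N,W,\chi,U,c$ of \eqref{eq:local}.
\item A set of ordinals $x\in N$ which codes the transitive set $H(\chi^{+3})^N$.
\end{enumerate}
Its \emph{height} is the least limit ordinal above $\sigma$ and above the ranks of $e(\BB)$, $c$ and $x$.
\end{defn}

Recall that $e$ is the identity on $V_\kappa$, that $V_\kappa\subseteq M$, and that ${}^{<\kappa}W\subseteq W$. Also $M=L[e(\cU)]$. Since $N$ and $W$ are set generic extensions of $M$, they satisfy ZFC with a predicate for $e(\cU)$.

\begin{defn}
The \emph{iteration with starting value $\sigma_0$} is the following system of models $(M_\xi,\cU_\xi)$, embeddings $j_{\xi\eta}$ and ordinals $\sigma_\xi$. Start with $(M_0,\cU_0)=(V,\cU)$. At stage $\xi$, compute the block above $\sigma_\xi$ in $(M_\xi,\cU_\xi)$. Let $j_{\xi,\xi+1}:M_\xi\to M_{\xi+1}$ be its embedding, let $\sigma_{\xi+1}$ be its height, and let $\chi_\xi,c_\xi,x_\xi$ be its objects $\chi,c,x$. At limit stages take the direct limit of the models and the supremum of the $\sigma_\xi$.
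\end{defn}

The $\sigma_\xi$ are strictly increasing, and $j_{\xi\eta}$ fixes every element of $M_\xi$ of rank below $\sigma_\xi+\omega$. The part of the iteration from stage $\xi$ on is the iteration with starting value $\sigma_\xi$ as defined in $(M_\xi,\cU_\xi)$.

\begin{lem}\label{lem:wf}
For every starting value, all the models $M_\xi$ are well-founded.
\end{lem}

\begin{proof}
This is Gaifman's argument. Otherwise, let $(\eta,\alpha)$ be lexicographically least such that, for some starting value, $M_\eta$ is the first ill-founded model and $j_{0\eta}(\alpha)$ is in its ill-founded part. By Fact \ref{fact:boolean}, $\eta$ is a limit. So there are $\xi<\eta$ and $\beta<j_{0\xi}(\alpha)$ such that $j_{\xi\eta}(\beta)$ is in the ill-founded part. By elementarity, the least such pair in $M_\xi$ is $(j_{0\xi}(\eta),j_{0\xi}(\alpha))$. But the iteration from stage $\xi$ on gives $M_\xi$ a pair $(\eta',\beta)$ with $\eta'\le\eta$, and this pair is smaller.
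\end{proof}

\begin{lem}\label{lem:pass}
For every starting value and every ordinal $\alpha$, there is $\xi$ with $j_{0\xi}(\alpha)\le\sigma_\xi$.
\end{lem}

\begin{proof}
Let $\alpha$ be least such that this fails for some starting value, and consider that iteration. By elementarity, for every $\xi$ and every $\beta<j_{0\xi}(\alpha)$ there is $\eta\ge\xi$ with $j_{\xi\eta}(\beta)\le\sigma_\eta$. After such a stage the image of $\beta$ no longer moves. So we can choose $\xi_0<\xi_1<\cdots$ such that
\[
j_{\xi_n\xi_{n+1}}(\beta)\le\sigma_{\xi_{n+1}}\quad\text{for all }\beta<j_{0\xi_n}(\alpha).
\]
Let $\xi=\sup_n\xi_n$. Every ordinal below $j_{0\xi}(\alpha)$ is $j_{\xi_n\xi}(\beta)$ for some $n$ and some $\beta<j_{0\xi_n}(\alpha)$, so it is below $\sigma_\xi$. Hence $j_{0\xi}(\alpha)\le\sigma_\xi$, a contradiction.
\end{proof}

From now on the starting value is $\omega$.

\begin{defn}
An uncountable cardinal $\theta$ of cofinality $\omega$ is a \emph{closure point} if for every $\alpha<\theta$ we have $|V_\alpha|<\theta$, $\sigma_\alpha<\theta$, and $j_{0\xi}(\alpha)\le\sigma_\xi$ for some $\xi<\theta$.
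\end{defn}

By Lemma \ref{lem:pass}, the closure points form a proper class. If $\theta$ is one of them, then $\sigma_\theta=\theta$ and $j_{0\theta}''\theta\subseteq\theta$. Since $\theta$ has cofinality $\omega$, it follows that $j_{0\theta}(\theta)=\theta$.

\subsection{Main Lemma}

\begin{lem}\label{lem:main-class}
Let $\theta$ be a closure point, and let $e,M,N,W,\chi,U,c,x$ belong to the block above $\theta$ as computed in $V$. Then:
\begin{enumerate}
\item $\chi_\theta=\chi$, and $c_\theta$ differs from $c$ by a finite set.
\item $x_\theta$ codes $H(\chi^{+3})^{N'}$ for an inner model $N'\subseteq N$ which satisfies $2^\chi=\chi^{++}$ and has the same $\chi^+$, $\chi^{++}$ and $\chi^{+3}$ as $N$.
\item The sequences $\langle x_\xi\mid\xi\in\mathrm{Ord}\rangle$ and $\langle c_\xi\mid\xi\ne\theta\rangle$ are definable with parameters over $(N,e(\cU))$.
\end{enumerate}
\end{lem}

\begin{proof}
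Put $j=j_{0\theta}$. Since $\sigma_\theta=j(\theta)$, the block used at stage $\theta$ is the image under $j$ of the block above $\theta$. Thus
\[
\chi_\theta=j(\chi),\quad c_\theta=j(c),\quad x_\theta=j(x),\quad(M_{\theta+1},\cU_{\theta+1})=(j(M),j(e(\cU))).
\]
The main point is that $j\res N$ is definable over $N$, which we prove first.

By induction on $\xi$, every element of $M_\xi$ has the form $j_{0\xi}(f)(s)$ with $s$ of rank below $\sigma_\xi$. At successor steps this follows from the last clause of Fact \ref{fact:boolean} and the definition of height, since earlier values of $s$ are not moved. So every element of $j(N)$ has the form $j(f)(s)$, where $f:Z\to N$, $Z\in V_\theta$ and $s\in j(Z)$.

We claim that $f$ can be taken in $N$. By the closure of $W$ we have $f\in W=N[c]$, so $f$ has a Prikry name $\dot f\in N$. For $n<\omega$, let $Z_n$ be the set of $z\in Z$ such that some condition in the generic filter, with stem of length $n$, decides $\dot f(z)$. Then $Z=\bigcup_nZ_n$, so $s\in j(Z_n)$ for some $n$. We have $Z_n\in V_\theta\subseteq N$. Conditions with the same stem are compatible, so $f\res Z_n$ can be defined in $N$ from $\dot f$ and the first $n$ points of $c$. This proves the claim.

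The truth of $j(f)(s)\in j(f')(s')$, and of the corresponding equality, is determined by $f,f',s,s'$ and $j\res V_\theta$. The map $j\res V_\theta$ is a subset of $V_\theta$, so it belongs to $N$. Hence $j\res N$ is an extender ultrapower map formed inside $N$, and $N'=j(N)$ is an inner model of $N$.

In $N$, this ultrapower uses $\theta$ many seeds $s$, and functions with domains of size less than $\theta$. So it fixes every inaccessible cardinal of $N$ above $\theta$. These include $\chi$ and all but finitely many points of $c$. As $j(c)=j''c$, this gives (1).

For finite $n$ we have
\[
(\chi^{+n})^N\le j((\chi^{+n})^N)=(\chi^{+n})^{N'}\le(\chi^{+n})^N.
\]
Together with elementarity, this gives (2).

Finally, $\langle(c_\xi,x_\xi)\mid\xi<\theta\rangle$ is a subset of $V_\theta$, so it belongs to $N$. Also $x_\theta=j(x)\in N$. The objects $c_\xi$ and $x_\xi$ for $\xi>\theta$ are defined in $(M_{\theta+1},\cU_{\theta+1})$ from the starting value $\sigma_{\theta+1}$. This structure is $(j(M),j(e(\cU)))$, which is definable over $(N,e(\cU))$. This gives (3).
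\end{proof}

We can now prove Theorem \ref{thm:class}. Define the classes
\begin{align*}
A&=\{(\xi,\alpha)\mid\alpha\in x_\xi\},\\
C&=\{(\xi,\alpha)\mid\alpha\in c_\xi\},\\
T&=\{(\xi,Y)\mid Y\subseteq\chi_\xi\text{ and }c_\xi\setminus Y\text{ is finite}\}.
\end{align*}
The two inner models are $L[A,C]$ and $L[A,T]$. Fix a closure point $\theta$, with notation as in Lemma \ref{lem:main-class}.

By (1) and (3) of that lemma, $A$ and $C$ are definable over $(W,e(\cU))$. So $L[A,C]\subseteq W$. A subset of $\chi$ in $N$ contains all but finitely many points of $c_\theta$ iff it belongs to $U$. Since $\chi_\xi=\sup c_\xi$, it follows that $A$ and $T\cap N$ are definable over $(N,e(\cU))$. By induction on the levels of the constructible hierarchy, $L[A,T]=L[A,T\cap N]\subseteq N$.

Let $K$ be either of the two models. Then $x_\theta\in K$, so
\[
H(\chi^{+3})^{N'}\subseteq K\subseteq W.
\]
The models $N'$ and $W$ agree on $\chi^+$, $\chi^{++}$ and $\chi^{+3}$, so $K$ agrees with them. The first inclusion gives $2^\chi\ge\chi^{++}$ in $K$. The second gives $2^\chi\le\chi^{++}$ in $K$, and shows that $\chi$ is a strong limit there.

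In $L[A,C]$, the set $c_\theta$ witnesses that $\chi$ has cofinality $\omega$. The model $L[A,T]$ contains
\[
\{Y\in L[A,T]\mid(\theta,Y)\in T\}=U\cap L[A,T],
\]
which witnesses that $\chi$ is measurable there. Since $\chi>\theta$ and the closure points form a proper class, both parts of Theorem \ref{thm:class} follow.

\end{document}
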